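# Duality pairings with the analytic structure group without bounded geometry or finiteness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wulff and Zeidler pair the analytic structure group of an $H$-space $Y$ of continuously bounded geometry with the K-theory of $\bar{\mathfrak c}^{\mathrm{red}}Y\rtimes H$. They obtain many numerical invariants when $H$ has a $\gamma$-element and an $H$-finite $\underline{E}H$. We enlarge the crossed product to an algebra of multipliers and remove both the geometric and the finiteness assumption. For groups with the Haagerup property, the resulting pairing satisfies a universal coefficient theorem. For the crossed product itself we weaken the geometric assumption to ordinary bounded geometry, extend the result to groups of type FP, and show that neither assumption can be dropped altogether.

## 1 Introduction

Secondary index invariants, such as the higher rho-invariant of a positive scalar curvature metric, lie in the analytic structure group of Higson and Roe. Building on their work with Engel [EWZ21], Wulff and Zeidler [WZ25] constructed a slant product
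$$S^{G\times H}_p(X\times Y)\otimes K_{-q}(\bar{\mathfrak c}^{\mathrm{red}}Y\rtimes_\mu H)\to K_{p-q}(C^*_GX). \tag{1.1}$$
Here $\bar{\mathfrak c}^{\mathrm{red}}Y$ is the reduced stable Higson compactification of Emerson and Meyer [EM06], and $\rtimes_\mu$ is an exact crossed product functor. Taking $X$ to be a point and $G$ trivial gives an integer-valued pairing.

Their paper has two main theorems. The first [WZ25, Theorem 5.2] establishes (1.1) and its properties when $Y$ has *continuously bounded geometry*, a condition that includes a doubling bound at small scales. The second [WZ25, Theorem 7.8] says that the boundary map
$$K_{-n}(\bar{\mathfrak c}^{\mathrm{red}}\mathcal X\rtimes_\mu G)\to K^{n+1}_G(\underline EG,\mathcal X) \tag{1.2}$$
is split-surjective if $G$ has a $\gamma$-element *and a $G$-finite* $\underline EG$. Here $\mathcal X$ is an increasing union of cocompact proper $G$-spaces.

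The purpose of this article is to remove the two italicized hypotheses. We introduce a C\*-algebra $\bar{\mathfrak h}_H(Y)$ of multipliers of $C_0(Y,\mathcal K)\rtimes H$ and construct a slant product
$$S^{G\times H}_p(X\times Y)\otimes K_{-q}(\bar{\mathfrak h}_HY)\to K_{p-q}(C^*_GX)$$
for arbitrary proper metric spaces (Theorem 4.3). The crossed product maps to $\bar{\mathfrak h}_HY$ whenever $Y$ has bounded geometry in the ordinary coarse sense or finite asymptotic dimension. So (1.1) itself exists for all such $Y$, including every cocompact $Y$.

With the new algebra, the analogue of (1.2) is split-surjective for every countable group with a $\gamma$-element (Theorem 6.2). If $G$ also satisfies the Baum–Connes conjecture and $\mathcal X$ is a $G$-CW-complex, then *every* homomorphism $S_n^G(\mathcal X)\to\mathbb Z$ comes from the pairing. If $G$ has the Haagerup property, there is an exact sequence
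$$0\to \operatorname{Ext}(S^G_{n-1}(\mathcal X),\mathbb Z)\to K_{-n}(\bar{\mathfrak h}_G\mathcal X)\to \operatorname{Hom}(S^G_n(\mathcal X),\mathbb Z)\to 0, \tag{1.3}$$
see Theorem 6.5.

Section 7 shows that the change of algebra is necessary. For a suitable union of spheres, no pairing with $K_*(\bar{\mathfrak c}^{\mathrm{red}}Y)$ is compatible with the index pairing. The original map (1.2) is still split-surjective for groups of type FP with a $\gamma$-element, but it fails to be surjective for the product of Thompson's group $F$ with $\mathbb Z/2$. Section 8 treats positive scalar curvature.

The formulas for the slant products and the diagram arguments in Theorem 4.3 are those of [WZ25]. The new ingredient there is the algebra, together with its commutator estimates. Describing Higson functions through commutators with finite propagation operators is a familiar idea; see [Haf26] for a recent noncommutative version. Our identification of the corona uses Paschke duality [Pas81], and is close to the way Emerson and Meyer produce Kasparov cycles from the stable Higson corona [EM07, EM08]. Using a $\gamma$-element to split the dual assembly map goes back to Kasparov [Kas88]. For complex-valued pairings with cyclic cohomology, see [PSZ19].

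## 2 Roe algebras and localization algebras

Throughout, $G$ and $H$ are countable discrete groups acting properly and isometrically on proper metric spaces $X$ and $Y$, and $A\subset X$ and $B\subset Y$ are closed invariant subsets. All K-theory is complex, and $\mathcal K=\mathcal K(\ell^2)$. For the following background see [WY20] and [WZ25, Sections 2, 4, 5].

An *$X$-$G$-module* is a separable Hilbert space with a non-degenerate representation of $C_0(X)$ and a covariant unitary representation $u$ of $G$. It is *ample* if it is locally free and no non-zero function acts compactly. On an ample module we have the following C\*-algebras, where we often omit the group from the notation.

- $E^*(X)$ is generated by the invariant operators of finite propagation. The locally compact ones generate the ideal $C^*(X)=C^*_G(X)$.
- $E^*_L(X)$ and $C^*_L(X)$ are generated by the bounded, uniformly continuous families $(L_t)_{t\ge1}$ of such operators whose propagation tends to zero.
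- $E^*_{L,0}(X)$ and $C^*_{L,0}(X)$ are the ideals defined by $L_1=0$.

Each of these has an ideal, marked by $(A\subset X)$, generated by the elements supported within bounded distance of $A$. For families this distance must tend to zero. The quotients are marked by $(X,A)$. The ideal of a union of two subsets is the sum of their ideals. We put
$$K^G_*(X,A)=K_*(C^*_L(X,A)),\qquad S^G_*(X,A)=K_*(C^*_{L,0}(X,A)).$$
Evaluation at $1$ gives the Higson–Roe sequence
$$\cdots\to K_{*+1}(C^*_G(X,A))\xrightarrow{\partial}S^G_*(X,A)\to K^G_*(X,A)\xrightarrow{\operatorname{Ind}}K_*(C^*_G(X,A))\to\cdots.$$

For an operator-valued function $f$ on $Y$, let $\operatorname{Var}_Rf(y)=\sup_{d(y,y')\le R}\|f(y)-f(y')\|$. The algebra $\bar{\mathfrak c}^{\mathrm{red}}Y$ consists of the bounded norm-continuous $f\colon Y\to\mathcal B(\ell^2)$ that are constant modulo $\mathcal K$ and for which every $\operatorname{Var}_Rf$ vanishes at infinity. Its quotient by $C_0(Y,\mathcal K)$ is the corona $\mathfrak c^{\mathrm{red}}Y$, which is invariant under coarse equivalences [EM06].

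As in [WZ25], $\partial(x\boxtimes y)$ equals $\partial x\boxtimes y$ for an extension in the first factor, and $(-1)^{\deg x}x\boxtimes\partial y$ for an extension in the second.

**Lemma 2.1.** *Let a C\*-algebra $\Lambda$ be the sum of ideals $I_1,I_2$ with intersection $I$. If $x\in K_*(\Lambda)$ has image $(x_1,x_2)$ in $K_*(\Lambda/I)=K_*(I_1/I)\oplus K_*(I_2/I)$, then $\partial x_1+\partial x_2=0$ in $K_{*-1}(I)$.*

*Proof.* The boundary map of $0\to I\to\Lambda\to\Lambda/I\to0$ vanishes on the image of $K_*(\Lambda)$. ∎

## 3 The algebra of Higson multipliers

Put $\mathfrak A(Y)=C_0(Y,\mathcal K)\rtimes H$. All crossed products agree here because the action is proper. For any $Y$-$H$-module $M$, the algebra $\mathfrak A(Y)$ acts non-degenerately on $\tilde M=M\otimes\ell^2$, and hence so do its multipliers. An operator $T$ on $M$ acts on $\tilde M$ as $T\otimes1$.

Fix an approximate unit $e_n=\varphi_n\otimes p_n$ of $\mathfrak A(Y)$. Here the $\varphi_n\in C_c(Y,[0,1])$ are eventually $1$ on each compact set, and the $p_n$ are finite rank projections increasing to $1$. Also fix a continuous cut-off function $c\ge0$ with $\sum_hc(hy)^2=1$, compactly supported if $Y$ is $H$-compact.

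**Definition 3.1.** An *$R$-operator* is an $H$-invariant contraction of propagation at most $R$ on any $Y$-$H$-module. For a multiplier $F$ of $\mathfrak A(Y)$ put
$$\nu_{R,n}(F)=\sup\{\|[T,F](1-e_n)\| : T\text{ an }R\text{-operator}\}.$$
Let $\bar{\mathfrak h}_H(Y)$ be the set of $F$ such that, for every $R$, both $\nu_{R,n}(F)$ and $\nu_{R,n}(F^*)$ tend to zero as $n\to\infty$.

**Lemma 3.2.** *The set $\bar{\mathfrak h}_H(Y)$ is a C\*-algebra containing $\mathfrak A(Y)$. It is independent of $(e_n)$ and contravariant for equivariant continuous coarse maps.*

*Proof.* Let $F,F'$ be multipliers. Insert $1=(1-e_m)+e_m$ in front of $F'$ and use $e_mF'\in\mathfrak A(Y)$ to get
$$\limsup_n\ \sup_T\|[T,F]F'(1-e_n)\|\le\nu_{R,m}(F)\|F'\|\quad\text{for all }m.$$
With the Leibniz rule, this shows closure under products. The inequality also holds with any other approximate unit on the left, which gives independence. Norm-closedness follows from $\nu_{R,n}(F)\le2\|F\|$.

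Let $a=(\varphi\otimes\kappa p_m)u_h$ with $\varphi\in C_c(Y)$ and $\kappa\in\mathcal K$. Then $a(1-e_n)=aT(1-e_n)=0$ once $n$ exceeds a bound depending only on $a$ and $R$. Such elements span a dense subspace of $\mathfrak A(Y)$.

Finally, an equivariant continuous coarse map $\beta\colon Y\to Y'$ induces a non-degenerate homomorphism $\beta^*\colon\mathfrak A(Y')\to\mathfrak A(Y)$. It turns a $Y$-$H$-module into a $Y'$-$H$-module on which $F$ acts as $\beta^*F$. The $R$-operators become $R'$-operators, with $R'$ depending only on $R$ and $\beta$. ∎

We define
$$\bar{\mathfrak h}_H(Y,B)=\ker\big(\bar{\mathfrak h}_H(Y)\to\bar{\mathfrak h}_H(B)\big),\qquad \mathfrak h_H(Y,B)=\bar{\mathfrak h}_H(Y,B)/\mathfrak A(Y\setminus B),$$
and $K^q_H(Y,B)=K_{-q}(\mathfrak A(Y\setminus B))$.

The comparison with the stable Higson compactification uses the following condition; compare [CDV14].

**Definition 3.3.** The space $Y$ is *large scale finitistic* if for every $R$ it has a partition into uniformly bounded Borel sets, coloured with finitely many colours, such that distinct sets of the same colour are more than $R$ apart.

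The number of colours may depend on $R$. Finite asymptotic dimension implies this condition. So does bounded geometry, that is, the existence of a coarsely dense subset that meets the balls of each given radius in uniformly finitely many points. Indeed, partition $Y$ into uniformly bounded sets around these points. The graph joining sets at distance at most $R$ has bounded degree, so it has a finite colouring. In particular, every $H$-compact $Y$ qualifies.

**Proposition 3.4.** *If $Y$ is large scale finitistic, then for every crossed product functor the canonical map to the multipliers of $\mathfrak A(Y)$ defines a natural homomorphism*
$$\iota\colon\bar{\mathfrak c}^{\mathrm{red}}(Y,B)\rtimes_\mu H\to\bar{\mathfrak h}_H(Y,B),$$
*where $\bar{\mathfrak c}^{\mathrm{red}}(Y,B)$ consists of the functions vanishing on $B$.*

*Proof.* The unitaries $u_h$ and the constant functions commute with all $R$-operators. So it suffices to prove $\nu_{R,n}(f)\to0$ for $\mathcal K$-valued $f\in\bar{\mathfrak c}^{\mathrm{red}}Y$.

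Choose a partition for the scale $2R+2$, with $N$ colours and diameters at most $D$. Given $\varepsilon>0$, choose a compact set $K$ outside which $\operatorname{Var}_{D+R+1}f<\varepsilon$. Let $U$ be the part outside $K$ of a member of the partition, let $y_U\in U$, and let $U^+$ be the $(R+1)$-neighbourhood of $U$. For an $R$-operator $T$,
$$[T,f]1_U=1_{U^+}[T,f-f(y_U)]1_U$$
has norm at most $2\varepsilon$. For sets of one colour, these operators have orthogonal domains and orthogonal ranges. Hence $\|[T,f]1_{Y\setminus K}\|\le2N\varepsilon$.

If $\psi\in C_c(Y)$ equals $1$ on the $(R+1)$-neighbourhood of $K$, then $[T,f]1_K=[T,\psi f]1_K$. Since $1_K$ commutes with $e_n$,
$$\nu_{R,n}(f)\le2N\varepsilon+\nu_{R,n}(\psi f).$$
The last term tends to zero because $\psi f\in\mathfrak A(Y)$. ∎

The relative slant product requires one more estimate.

**Lemma 3.5.** *Let $F\in\bar{\mathfrak h}_H(Y,B)$, and let $P_r$ be the characteristic function of the $r$-neighbourhood of $B$. For every $Y$-$H$-module $M$ we have $\|P_rF(1-e_n)\|\le\nu_{r+1,n}(F)$ on $\tilde M$.*

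*Proof.* Partition the neighbourhood into countably many Borel sets $U_i$, each within distance $r+1$ of a point $b_i\in B$. Let $M'=\bigoplus_iM\otimes\ell^2H$, with $H$ acting by the left regular representation on $\ell^2H$. Let $\varphi\in C_0(Y)$ act on $M\otimes\delta_h$ in the $i$-th summand by the scalar $\varphi(hb_i)$. This is a $B$-$H$-module, so $F$ acts as zero on $\tilde M'$. The map
$$W\colon M\to M',\qquad W\xi=\Big(\sum_h1_{U_i}\,c\,u_h^{-1}\xi\otimes\delta_h\Big)_i,$$
is equivariant, has propagation at most $r+1$, and satisfies $W^*W=P_r$. Thus $W$ is an $(r+1)$-operator on $M\oplus M'$, and $P_rF=W^*[W,F]$ on $\tilde M$. ∎

## 4 Construction of the slant product

Write $Z=X\times Y$ and $Z_0=X\times B\cup A\times Y$, and fix an ample $Z$-$(G\times H)$-module $M$. Then $\tilde M$ is an ample $X$-$G$-module, and we form all algebras over $X$ on it. Multipliers of $\mathfrak A(Y)$ act on $\tilde M$ as $G$-invariant operators of propagation zero over $X$.

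Part (ii) of the next lemma replaces the estimate for which [EWZ21] and [WZ25] use continuously bounded geometry.

**Lemma 4.1.** *Let $T\in C^*(Z)$, $L\in C^*_L(Z)$, $a\in\mathfrak A(Y)$ and $F\in\bar{\mathfrak h}_H(Y)$.*

(i) *The operators $Ta$ and $[T,F]$ lie in $C^*(X)$.*

(ii) *$\|[L_t,F]\|\to0$ as $t\to\infty$.*

(iii) *Suppose $F\in\bar{\mathfrak h}_H(Y,B)$. If $T\in C^*(X\times B\subset Z)$, then $TF\in C^*(X)$. If $L\in C^*_L(X\times B\subset Z)$, then $\|L_tF\|\to0$.*

*Proof.* We may assume that $T$ and $L$ are generators as in Section 2, of norm at most one.

(i) For $a=(\varphi\otimes\kappa)u_h$ with $\varphi\in C_c(Y)$, the operator $Ta$ is $G$-invariant and has finite propagation over $X$. It is locally compact because $T(\chi\otimes\varphi)u_h\otimes\kappa$ is compact for $\chi\in C_c(X)$. So $Ta\in C^*(X)$ for all $a$. By Definition 3.1, $[T,F]$ is the norm limit of
$$[T,F]e_n=T(Fe_n)-F(Te_n)\in C^*(X).$$

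(ii) Let $\varphi\in C_c(Y)$ be real, and let $Q_j$ be its spectral projection for $[j\varepsilon,(j+1)\varepsilon)$. By uniform continuity of $\varphi$, for large $t$ we have $Q_iL_tQ_j=0$ whenever $|i-j|\ge2$. Then $\|[L_t,\sum_jj\varepsilon Q_j]\|\le2\varepsilon$, and so $\|[L_t,\varphi]\|\le4\varepsilon$. Since $L_t$ commutes with $u_h$ and with $1\otimes\mathcal K$, it follows that $[L_t,a]\to0$ for all $a\in\mathfrak A(Y)$. Now
$$[L_t,F]=[L_t,F](1-e_n)+[L_t,Fe_n]-F[L_t,e_n].$$
Hence $\limsup_t\|[L_t,F]\|\le\nu_{1,n}(F)$ for every $n$.

(iii) We have $T=TP_r$ for some $r$. By Lemma 3.5 and (i), $TF=\lim_nT(Fe_n)\in C^*(X)$. Likewise $L_t=L_tP_1$ for large $t$, so that $\|L_tF(1-e_n)\|\le\nu_{2,n}(F)$. Finally $L_tFe_n\to0$, because $Fe_n\in\mathfrak A(Y\setminus B)$ and $L_t\varphi=0$ for $\varphi\in C_c(Y\setminus B)$ and large $t$. ∎

Abbreviate $C=C^*_G(X,A)$, $\Sigma=C_0((1,\infty),C)$ and $\hat\Sigma=C_0([1,\infty),C)$. Elements of $C^*_L(A\times Y\subset Z)$ act on $\tilde M$ as elements of $E^*_L(A\subset X)$. Together with Lemma 4.1, this shows that $L\otimes F\mapsto(L_tF)_t$ defines a \*-homomorphism
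$$\Upsilon\colon C^*_L(Z,Z_0)\otimes_{\max}\bar{\mathfrak h}_H(Y,B)\to E^*_L(X,A)/\hat\Sigma.$$
By restriction and by evaluation at $1$, it yields
$$\begin{aligned}
\Upsilon_0&\colon C^*_{L,0}(Z,Z_0)\otimes_{\max}\bar{\mathfrak h}_H(Y,B)\to E^*_{L,0}(X,A)/\Sigma,\\
\Upsilon_{\mathfrak A}&\colon C^*_L(Z,Z_0)\otimes_{\max}\mathfrak A(Y\setminus B)\to C^*_L(X,A)/\hat\Sigma,\\
\Psi&\colon C^*(Z,Z_0)\otimes_{\max}\mathfrak h_H(Y,B)\to E^*(X,A)/C.
\end{aligned}$$
The algebra $\hat\Sigma$ is contractible. So the boundary map $\partial_1$ of $0\to\Sigma\to\hat\Sigma\to C\to0$ is invertible, and the quotient map $\mathrm{ev}_\infty\colon C^*_L(X,A)\to C^*_L(X,A)/\hat\Sigma$ is invertible on K-theory.

**Definition 4.2.** For $x\in S_p^{G\times H}(Z,Z_0)$ and $\theta\in K_{-q}(\bar{\mathfrak h}_H(Y,B))$, set
$$x/\theta=-\partial_1^{-1}\partial\,(\Upsilon_0)_*(x\boxtimes\theta)\in K_{p-q}(C^*_G(X,A)).$$
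For $x'\in K_p^{G\times H}(Z,Z_0)$ and $\vartheta\in K^q_H(Y,B)$, and for $y\in K_p(C^*(Z,Z_0))$ and $\omega\in K_{1-q}(\mathfrak h_H(Y,B))$, set
$$x'/\vartheta=(\mathrm{ev}_\infty)_*^{-1}(\Upsilon_{\mathfrak A})_*(x'\boxtimes\vartheta),\qquad y/\omega=(-1)^p\,\partial\,\Psi_*(y\boxtimes\omega).$$

The boundary maps of triples, followed by excision, give maps $\partial_A$ and $\partial_B$ from $S_p^{G\times H}(Z,Z_0)$ to the structure groups of $A\times(Y,B)$ and of $(X,A)\times B$.

**Theorem 4.3.** *For arbitrary $(X,A)$ and $(Y,B)$, the slant product $x/\theta$ has the following properties.*

(i) *It is independent of the module. For equivariant continuous coarse maps of pairs $\alpha,\beta$ we have $\alpha_*(x/\beta^*\theta)=(\alpha\times\beta)_*(x)/\theta$.*

(ii) *If $\theta$ is the image of $\vartheta\in K^q_H(Y,B)$, and $x'$ is the image of $x$ in K-homology, then $x/\theta=\operatorname{Ind}(x'/\vartheta)$. For $y\in K_p(C^*(Z,Z_0))$ we have $(\partial y)/\theta=(-1)^py/\bar\theta$, where $\bar\theta$ is the image of $\theta$ in the K-theory of $\mathfrak h_H(Y,B)$.*

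(iii) *For $z\in K^{G'}_m(X',A')$ we have $(z\times x)/\theta=\operatorname{Ind}(z)\times(x/\theta)$.*

(iv) *We have $\partial(x/\theta)=(\partial_Ax)/\theta$. If a \*-homomorphism $D\to\bar{\mathfrak h}_H(Y)$ maps an ideal $J$ into $\bar{\mathfrak h}_H(Y,B)$, then*
$$x/\partial\zeta=(-1)^{p-1}(\partial_Bx)/\zeta\qquad\text{for }\zeta\in K_*(D/J).$$

*In particular, if $Y$ is large scale finitistic, then composition with $\iota_*$ defines (1.1) and its relative version, with all the properties in [WZ25, Theorem 5.2]. It agrees with the product defined there if $Y$ has continuously bounded geometry.*

*Proof.* (i) Suppose first that $\alpha,\beta$ are uniformly continuous. Regard $M$ as a module over the target, and add an ample module $M'$. The inclusion $M\subset M\oplus M'$ induces $(\alpha\times\beta)_*$, and after tensoring with $\ell^2$ it induces $\alpha_*$. Since $F$ acts on $\tilde M$ as $\beta^*F$, the inclusions intertwine the homomorphisms $\Upsilon$. This proves naturality. The case of identity maps proves independence of the module.

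In general, replace $d_Y$ by $d_Y+\beta^*d_{Y'}$, and similarly for $X$. The maps $\alpha,\beta$ and the identity maps to the old spaces are now uniformly continuous. The identity maps are homeomorphisms and coarse equivalences. They therefore induce isomorphisms on all the groups involved, on structure groups by the five lemma.

(ii) Apply Lemma 2.1 to $C^*_L(X,A)=C^*_{L,0}(X,A)+\hat\Sigma$. It gives $-\partial_1^{-1}\partial(\mathrm{ev}_\infty)_*=\operatorname{Ind}$. The first formula follows because $\Upsilon_0$ and $\Upsilon_{\mathfrak A}$ are restrictions of $\Upsilon$.

For the second, consider the $3\times3$ diagram formed by the extension $\Sigma\to\hat\Sigma\to C$, the extension $E^*_{L,0}(X,A)\to E^*_L(X,A)\to E^*(X,A)$, and their quotient. Let $\partial'$ be the boundary map of the quotient extension. Naturality gives $(\Upsilon_0)_*(\partial y\boxtimes\theta)=\partial'\Psi_*(y\boxtimes\bar\theta)$. Boundary maps in a $3\times3$ diagram anticommute, so $\partial\partial'=-\partial_1\partial$. Thus $(\partial y)/\theta=\partial\Psi_*(y\boxtimes\bar\theta)$.

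(iii) Use the tensor product of the modules. The pointwise tensor product with families in $C^*_L(X',A')$ commutes with $\Upsilon_0$. It maps the two extensions defining $\partial$ and $\partial_1$, tensored with $C^*_L(X',A')$, to those for $(X',A')\times(X,A)$. On the quotient $C$ it is $L'\otimes S\mapsto L'_1\otimes S$. Each of the two boundary maps contributes $(-1)^m$, so the signs cancel.

(iv) Put $\Lambda=C^*_{L,0}(Z)$, and let $I$ and $I_B$ be the ideals of $Z_0$ and $X\times B$. Tensor the extension $I/I_B\to\Lambda/I_B\to\Lambda/I$ with $\bar{\mathfrak h}_H(Y,B)$. Then $\Upsilon_0$ maps it to the extension formed by the target algebras for $(A\subset X)$, $X$ and $(X,A)$. The boundary map of the latter anticommutes with both $\partial$ and $\partial_1$. This gives the first formula.

For the second, use maximal tensor products. By Lemma 4.1(iii), $\Upsilon_0$ is defined on $(\Lambda\otimes D)/(I\otimes J)$, which lies in an extension
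$$0\to(\Lambda/I\otimes J)\oplus(I\otimes D/J)\to\frac{\Lambda\otimes D}{I\otimes J}\to\Lambda/I\otimes D/J\to0.$$
The boundary of $x\boxtimes\zeta$ is $((-1)^px\boxtimes\partial\zeta,\ \partial x\boxtimes\zeta)$, and by exactness $(\Upsilon_0)_*$ annihilates it. Choose $M$ to contain an ample module over $X\times B$ as a summand. On this summand $D$ acts through $D/J\to\bar{\mathfrak h}_H(B)$. By excision, the second component therefore contributes $(\partial_Bx)/\zeta$. Hence $(-1)^px/\partial\zeta+(\partial_Bx)/\zeta=0$.

For the final assertions, take $D=\bar{\mathfrak c}^{\mathrm{red}}Y\rtimes_\mu H$ in (iv). On the module used in [WZ25, Section 5], the composite $\Upsilon\circ(\mathrm{id}\otimes\iota)$ is the homomorphism $\bar\Upsilon_{L,\mu}$ defined there. ∎

## 5 The cocompact case and classifying spaces

Let $\mathcal H=\ell^2H\otimes\ell^2$, with the left and right regular representations $\lambda$ and $r$ on the first factor. Call $F\colon Y\to\mathcal B(\mathcal H)$ *equivariant* if $F(hy)=r_hF(y)r_h^*$.

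Assume that $Y$ is non-empty and $H$-compact. We use the standard identification of $\mathfrak A(Y)$ with the equivariant norm-continuous functions $Y\to\mathcal K(\mathcal H)$. It sends $fu_h$ to $y\mapsto\operatorname{diag}(f(ky))_{k\in H}\,\lambda_h$. Multipliers become bounded, equivariant, \*-strongly continuous functions. Let
$$\mathfrak Q_H=\{S\in\mathcal B(\mathcal H):[S,r_h]\text{ is compact for all }h\}/\mathcal K(\mathcal H).$$

**Proposition 5.1.** *For non-empty $H$-compact $Y$, the algebra $\bar{\mathfrak h}_H(Y)$ consists of the equivariant norm-continuous functions $Y\to\mathcal B(\mathcal H)$ that are constant modulo compact operators. There is a natural extension*
$$0\to\mathfrak A(Y)\to\bar{\mathfrak h}_H(Y)\to\mathfrak Q_H\to0.$$

*Proof.* Let $F\in\bar{\mathfrak h}_H(Y)$. For $y\in Y$, let $M_y=\ell^2H$ with $u=\lambda$ and $\varphi\delta_k=\varphi(ky)\delta_k$. Then $F$ acts on $\tilde M_y=\mathcal H$ as $F(y)$. The identity map $M_{y_0}\to M_y$ is a $d(y,y_0)$-operator on $M_{y_0}\oplus M_y$. Therefore
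$$(F(y)-F(y_0))\,e_n(y_0)\to F(y)-F(y_0)$$
in norm, locally uniformly in $y$. The left side is a norm-continuous function of $y$ with compact values, and hence so is the limit.

Conversely, let $F$ be a function as in the statement, and let $T$ be an $R$-operator on $M$. Let $m$ denote the action of operator-valued functions on $M\otimes\mathcal H$ by multiplication. The isometry
$$V\colon M\to M\otimes\ell^2H,\qquad V\xi=\sum_hc\,u_h^{-1}\xi\otimes\delta_h,$$
satisfies $Va=m(a)V$ for the generators $a$ of $\mathfrak A(Y)$, and hence for all multipliers. Moreover
$$VTV^*=\sum_kT_k\otimes r_k,\qquad T_k=cTu_kc,$$
where $k$ runs through a finite set depending only on $R$. Put $S=F(y_0)$ and $b=\psi\cdot(F-S)\in C_c(Y,\mathcal K(\mathcal H))$, where $\psi\in C_c(Y)$ satisfies $\psi c=c$. Then
$$V[T,F]V^*=\sum_k\big(T_k\otimes[r_k,S]+[T_k\otimes r_k,m(b)]\big).$$
Approximate $b$ by finite sums of elementary tensors. This approximates the right side, uniformly in $T$, by finite sums of terms $T'c\otimes\kappa$. Here $T'$ is uniformly bounded, and the compact operators $\kappa$ do not depend on $T$. Since
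$$\|(c\otimes\kappa)(1-m(e_n))\|\le\sup_{y\in\operatorname{supp}c}\|\kappa(1-e_n(y))\|\to0,$$
we get $\nu_{R,n}(F)\to0$. The same argument applies to $F^*$.

The common class of the $F(y)$ modulo compacts lies in $\mathfrak Q_H$, and it vanishes exactly for $F\in\mathfrak A(Y)$. Every $[S]\in\mathfrak Q_H$ is attained, namely by
$$F_S(y)=\sum_hc(h^{-1}y)^2\,r_hSr_h^*. \tag{5.1}$$
This completes the proof. ∎

It follows that, for non-empty $B$, restriction to $B$ is surjective with kernel $\mathfrak A(Y\setminus B)$.

A *$\sigma$-$G$-compact space* $\mathcal X$ is an increasing sequence of non-empty $G$-compact spaces $X_k$ as in Section 2, with equivariant continuous inclusions. We impose no local condition on the metrics. Invariant proper metrics exist on all second countable, locally compact, proper $G$-spaces [AMN11]. Equivariant continuous maps between $G$-compact spaces are coarse, so the choice of metrics is irrelevant.

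As in [WZ25, Section 6], the homological groups of $\mathcal X$ are direct limits, and $\mathfrak A(\mathcal X)$, $\bar{\mathfrak h}_G(\mathcal X)$ and $\bar{\mathfrak c}^{\mathrm{red}}\mathcal X\rtimes_\mu G$ are inverse limits. Phillips' K-theory of such $\sigma$-C\*-algebras has long exact sequences and Milnor sequences [Phi89].

Filter a countable $G$-CW-model of $\underline EG$ by $G$-finite subcomplexes $E_k$. Proposition 5.1 gives an extension
$$0\to\mathfrak A(\underline EG)\to\bar{\mathfrak h}_G(\underline EG)\to\mathfrak Q_G\to0. \tag{5.2}$$
Its boundary map $\mu^*\colon K_{1-j}(\mathfrak Q_G)\to K^j_G(\underline EG)$ is independent of the model, by homotopy invariance. To identify it, we use three known results.

**(a) Paschke duality** [Pas81], [HR00, Chapters 5 and 8]. There is an isomorphism $K_{1-j}(\mathfrak Q_G)\cong K^j(C^*_{\mathrm{red}}G)$. It sends a unitary $[S]$ to the even Fredholm module $(\mathcal H,r,S)$, and a projection $[S]$ to the odd module $(\mathcal H,r,2S-1)$.

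**(b) Representable K-theory** [EM09, Sections 3 and 4]. Let $E$ be a second countable, locally compact, proper $G$-space, exhausted by $G$-compact subsets. Then $RKK^G_j(E;\mathbb C,\mathbb C)\cong K_{-j}(\mathfrak A(E))$. The isomorphism regards an invariant cycle on $C_0(E,\mathcal H)$ as a multiplier of $\mathfrak A(E)$ and takes its index.

**(c) The Dirac morphism** [MN06]. There is a morphism $\mathsf D\in KK^G(\mathsf P,\mathbb C)$ characterized by two conditions: $\mathsf P$ lies in the localizing subcategory generated by algebras induced from finite subgroups, and $\mathsf D$ is invertible over each finite subgroup. It has the following properties.

- After descent, $\mathsf D$ induces the Baum–Connes assembly map, with any coefficients.
- The map $\mathsf P\rtimes_{\max}G\to\mathsf P\rtimes_{\mathrm{red}}G$ is a KK-equivalence.
- There is an isomorphism $RKK^G_*(\underline EG;\mathbb C,\mathbb C)\cong KK^G_*(\mathsf P,\mathbb C)$ which turns the pull-back $p^*$ along $\underline EG\to\mathrm{pt}$ into $\mathsf D^*$.
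- If $G$ has a $\gamma$-element, there is $\eta\in KK^G(\mathbb C,\mathsf P)$ with $\eta\circ\mathsf D=\mathrm{id}_{\mathsf P}$. If $G$ has the Haagerup property, then $\mathsf D$ is invertible, by [HK01].

**Proposition 5.2.** *For every countable group $G$, the map $\mu^*$ is isomorphic to*
$$(\mathsf D\rtimes_{\mathrm{red}}G)^*\colon K^j(C^*_{\mathrm{red}}G)\to K^j(\mathsf P\rtimes_{\mathrm{red}}G).$$

*Proof.* Passing to the mapping telescope of the $E_k$, we may take $\underline EG$ locally compact. Let $[S]$ be a unitary or a projection over $\mathfrak Q_G$. By (a), it defines a class in $K^j(C^*_{\mathrm{red}}G)$ and hence in $KK^G_j(\mathbb C,\mathbb C)$. The image of this class under $p^*$ is given by the constant family $S$.

The function $F_S$ of (5.1) is a locally compact perturbation of the constant family, so it gives an invariant cycle for the same class. It also lifts $[S]$ in (5.2), so its index is $\mu^*[S]$. By (b), $\mu^*$ is therefore isomorphic to the composite
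$$K^j(C^*_{\mathrm{red}}G)\to KK^G_j(\mathbb C,\mathbb C)\xrightarrow{p^*}RKK^G_j(\underline EG;\mathbb C,\mathbb C).$$
Since $G$ is discrete, $KK^G_j(-,\mathbb C)\cong K^j(-\rtimes_{\max}G)$ naturally. By (c), the composite is thus pull-back along $\mathsf P\rtimes_{\max}G\to C^*_{\max}G\to C^*_{\mathrm{red}}G$. This morphism equals the KK-equivalence $\mathsf P\rtimes_{\max}G\to\mathsf P\rtimes_{\mathrm{red}}G$ followed by $\mathsf D\rtimes_{\mathrm{red}}G$. ∎

## 6 Numerical invariants and a universal coefficient theorem

Let $\mathcal X$ be $\sigma$-$G$-compact. Take the first factor in Theorem 4.3 to be a point and pass to the limit. This gives a pairing
$$\langle-,-\rangle\colon S^G_n(\mathcal X)\otimes K_{-n}(\bar{\mathfrak h}_G\mathcal X)\to\mathbb Z,$$
and in the same way a pairing of K-homology with K-theory.

Following [WZ25, Section 7], we replace $\underline EG$ by the mapping cylinder of a classifying map, so that $X_k=\mathcal X\cap E_k$. The relative Roe algebras of $(E_k,X_k)$ vanish, which gives
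$$\partial_{\mathcal X}\colon K^G_{n+1}(\underline EG,\mathcal X)\cong S^G_{n+1}(\underline EG,\mathcal X)\to S^G_n(\mathcal X).$$
Dually, the extension
$$0\to\mathfrak A(\underline EG\setminus\mathcal X)\to\bar{\mathfrak h}_G(\underline EG)\to\bar{\mathfrak h}_G(\mathcal X)\to0 \tag{6.1}$$
has a boundary map $\delta_{\mathcal X}\colon K_{-n}(\bar{\mathfrak h}_G\mathcal X)\to K^{n+1}_G(\underline EG,\mathcal X)$. By naturality, (1.2) is $\delta_{\mathcal X}\circ\iota_*$. We write $\bar\theta\in K_{-n}(\mathfrak Q_G)$ for the image of $\theta\in K_{-n}(\bar{\mathfrak h}_G\mathcal X)$, and $j^*$ for the map $K^*_G(\underline EG,\mathcal X)\to K^*_G(\underline EG)$.

**Lemma 6.1.** *The following hold for every countable group $G$.*

(i) *$\langle\partial_{\mathcal X}x,\theta\rangle=(-1)^n\langle x,\delta_{\mathcal X}\theta\rangle$ for $x\in K^G_{n+1}(\underline EG,\mathcal X)$.*

(ii) *$j^*\delta_{\mathcal X}\theta=\mu^*\bar\theta$. A class $\vartheta$ lies in the image of $\delta_{\mathcal X}$ if and only if $j^*\vartheta$ lies in the image of $\mu^*$.*

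(iii) *$\langle\partial\operatorname{Ind}z,\theta\rangle=\pm\langle z,\mu^*\bar\theta\rangle$ for $z\in K^G_{n+1}(\underline EG)$, where $\partial\colon K_{n+1}(C^*_{\mathrm{red}}G)\to S^G_n(\mathcal X)$ is the Higson–Roe boundary map.*

*Proof.* Part (i) is Theorem 4.3(iv) followed by Theorem 4.3(ii). The formula in (ii) comes from the morphism from (6.1) to (5.2). Both conditions in (ii) say that $\vartheta$ maps to zero in $K_*(\bar{\mathfrak h}_G\underline EG)$.

For (iii), apply Lemma 2.1 to $C^*_L(E_k)=C^*_{L,0}(E_k)+C^*_L(X_k\subset E_k)$. It gives $\partial\operatorname{Ind}z=-\partial_{\mathcal X}j_*z$, where $j_*z$ is the image of $z$ in the relative group. Now use (i) and (ii). ∎

**Theorem 6.2.** *Let $G$ be any countable group with a $\gamma$-element, and let $\mathcal X$ be $\sigma$-$G$-compact. Then $\delta_{\mathcal X}$ is split-surjective, $\partial_{\mathcal X}$ is split-injective, and*
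$$\langle\partial_{\mathcal X}x,\theta\rangle=(-1)^n\langle x,\delta_{\mathcal X}\theta\rangle.$$
*If $G$ has the Haagerup property, both maps are isomorphisms.*

*Proof.* The formula is Lemma 6.1(i). By Proposition 5.2, $(\eta\rtimes_{\mathrm{red}}G)^*$ gives a right inverse of $\mu^*$. By (5.2), the map $K_*(\bar{\mathfrak h}_G\underline EG)\to K_*(\mathfrak Q_G)$ is then split-injective. It factors through $K_*(\bar{\mathfrak h}_G\mathcal X)$, so the restriction map in (6.1) is split-injective on K-theory. Hence $\delta_{\mathcal X}$ is split-surjective.

The assertion on $\partial_{\mathcal X}$ is proved as in [WZ25, Proposition 7.6]. The assembly map is split-injective, so $K_{*+1}(C^*_{\mathrm{red}}G)\to S^G_*(\underline EG)$ is split-surjective. It factors through $S^G_*(\mathcal X)$, and the sequence of the pair splits.

If $\mathsf D$ is invertible, then $K_*(\bar{\mathfrak h}_G\underline EG)$ and $S^G_*(\underline EG)$ both vanish. ∎

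**Remark 6.3.** The proof only needs a left inverse of $\mathsf D\rtimes_{\mathrm{red}}G$ in $KK$. On the other hand, by Lemma 6.1, $\vartheta$ cannot lift if $j^*\vartheta$ pairs non-trivially with the kernel of the assembly map. In view of the counterexample to injectivity announced in [OAI26], one should not expect Theorem 6.2 for all groups.

We next need a universal coefficient theorem on the topological side. Such a theorem is due to Joachim and Lück [JL13]. We include a proof because we need it for the pairing of Definition 4.2.

**Lemma 6.4.** *For a countable proper $G$-CW-pair $(\mathcal Y,\mathcal B)$, filtered by $G$-finite subcomplexes, the pairing gives an exact sequence*
$$0\to\operatorname{Ext}(K^G_{n-1}(\mathcal Y,\mathcal B),\mathbb Z)\to K^n_G(\mathcal Y,\mathcal B)\to\operatorname{Hom}(K^G_n(\mathcal Y,\mathcal B),\mathbb Z)\to0.$$

*Proof.* For a nuclear C\*-algebra $N$, put $K^n_G(\mathcal Y,\mathcal B;N)=K_{-n}(\varprojlim\mathfrak A(Y_k\setminus B_k)\otimes N)$. Tensoring $\Upsilon_{\mathfrak A}$ with $\mathrm{id}_N$ and applying $(\mathrm{ev}_1)_*(\mathrm{ev}_\infty)_*^{-1}$ gives maps
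$$\kappa_N\colon K^n_G(\mathcal Y,\mathcal B;N)\to\operatorname{Hom}(K^G_n(\mathcal Y,\mathcal B),K_0N).$$
They are natural in $N$ and in the pair, and compatible with Bott periodicity in $N$. They commute with the boundary maps of pairs up to sign, by the proof of Theorem 4.3(iv) with $C^*_L$ in place of $C^*_{L,0}$ and $D=\mathfrak A(Y_k)\otimes N$.

Suppose that $K_0N$ is divisible and $K_1N=0$. Then $\kappa_N$ is a transformation of $G$-cohomology theories on $G$-finite proper pairs. Consider an orbit $G/\Gamma$ with $\Gamma$ finite. Its K-homology and K-theory are both $R(\Gamma)$ in even degrees and zero in odd degrees. A representation $V$ is represented in K-homology by a constant invariant projection of propagation zero, with range $V$ over the base point. An irreducible representation $V'$ is represented in K-theory by a minimal projection of $\mathbb C\Gamma$ over the base point. The rank of the product is the multiplicity of $V'$ in $V$, and this pairing is perfect. So $\kappa_N$ is bijective on orbits, and by the five lemma on all $G$-finite pairs.

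Since $K_0N$ is an injective group, $\varprojlim^1\operatorname{Hom}(K^G_*(Y_k,B_k),K_0N)=0$. The Milnor sequence then shows that $\kappa_N$ is bijective for $(\mathcal Y,\mathcal B)$.

Apply this to the universal UHF algebra $\mathcal U$ and to the suspended mapping cone of $\mathbb C\to\mathcal U$. Their $K_0$-groups are $\mathbb Q$ and $\mathbb Q/\mathbb Z$. Omitting the pair from the notation, the mapping cone sequence becomes
$$\operatorname{Hom}(K^G_{n-1},\mathbb Q)\to\operatorname{Hom}(K^G_{n-1},\mathbb Q/\mathbb Z)\to K^n_G\to\operatorname{Hom}(K^G_n,\mathbb Q)\to\operatorname{Hom}(K^G_n,\mathbb Q/\mathbb Z).$$
By naturality in $N$, the outer maps are induced by $\mathbb Q\to\mathbb Q/\mathbb Z$, and the third map is the pairing. The claim follows. ∎

**Theorem 6.5.** *Let $\mathcal X$ be a non-empty countable proper $G$-CW-complex. If $G$ has a $\gamma$-element and satisfies the Baum–Connes conjecture, then every homomorphism $S^G_n(\mathcal X)\to\mathbb Z$ has the form $\langle-,\theta\rangle$ with $\theta\in K_{-n}(\bar{\mathfrak h}_G\mathcal X)$. If $G$ has the Haagerup property, then the pairing fits into the exact sequence (1.3).*

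*Proof.* Choose a cellular classifying map. The Baum–Connes conjecture says that $S^G_*(\underline EG)=0$, so $\partial_{\mathcal X}$ is bijective. Combine Theorem 6.2 with Lemma 6.4 for $(\underline EG,\mathcal X)$. ∎

## 7 The scope of the crossed product

We now return to the algebra used in [WZ25]. The first result shows that (1.1) requires some hypothesis on $Y$. It combines Yu's example of growing spheres [Yu98] with a divisibility argument of Specker [Spe50].

**Proposition 7.1.** *There is a proper metric space $Y$ with no bilinear pairing $S_0(Y)\times K_0(\bar{\mathfrak c}^{\mathrm{red}}Y)\to\mathbb Z$ that satisfies the first formula of Theorem 4.3(ii).*

*Proof.* For $k\ge1$, let $Y_k\subset\mathbb R^{2k+1}$ be the round sphere of radius $k$. Let $Y=\bigsqcup Y_k$, with points of distinct $Y_k$ and $Y_l$ at distance $\pi(k+l)$. The scalar curvature is $2k(2k-1)/k^2\ge2$, so the Dirac operator $D$ of $Y$ has a spectral gap. Its coarse index therefore vanishes, and $[D]\in K_0(Y)$ lifts to some $x\in S_0(Y)$.

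Let $\mathrm{cl}$ be an irreducible self-adjoint Clifford representation of $\mathbb R^{2k+1}$. The Bott projection $q_k(y)=\frac12(1+\mathrm{cl}(y)/k)$ is $\frac1{2k}$-Lipschitz, and we orient $Y_k$ so that $\langle[D],[q_k]\rangle=1$. For a sequence $a=(a_k)$ of non-negative integers, let $q_a$ be the $\mathcal K$-valued projection equal to $q_k^{\oplus a_k}$ on $Y_k$. Direct sums preserve Lipschitz constants, so $q_a\in\bar{\mathfrak c}^{\mathrm{red}}Y$. We have $[q_{a+b}]=[q_a]+[q_b]$, by rearrangements of summands that are constant on each $Y_k$.

If a pairing existed, $\Phi(a)=\langle x,[q_a]\rangle$ would be additive, and equal to $\sum a_k$ on finitely supported sequences. Take $a_k=3^{k-1}$. Then
$$\Phi(a)\equiv1+3+\dots+3^{m-1}\pmod{3^m}\quad\text{for all }m.$$
So the odd integer $2\Phi(a)+1$ would be divisible by every power of $3$, which is impossible. ∎

Recall that $G$ is of *type FP* if $\mathbb Z$ has a finite resolution by finitely generated projective $\mathbb ZG$-modules. Such groups are torsion-free. The next proof adapts the descent argument of [EM07].

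**Theorem 7.2.** *If $G$ is of type FP and has a $\gamma$-element, then (1.2) is split-surjective for every $\sigma$-$G$-compact $\mathcal X$.*

*Proof.* Let $\mathcal T\subset KK^G$ be the thick triangulated subcategory generated by $C_0(G)$. We first show that $\mathsf P\in\mathcal T$. For every separable $G$-algebra $N$,
$$KK^G_*(C_0(G),N)\cong K_*(N)\cong\operatorname{Hom}_{\mathbb ZG}(K_0(C_0G),K_*N),$$
and idempotents split in $KK^G$ because it has countable direct sums. Hence every finitely generated projective $\mathbb ZG$-module is $K_0(Q)$ for a retract $Q$ of some $C_0(G)^k$, and all module maps $K_0Q\to K_0N$ are realized by morphisms.

Suppose that $K_1N=0$ and that $K_0N$ has a resolution of length $d$ by finitely generated projectives. We claim that some morphism from an object of $\mathcal T$ to $N$ is an isomorphism on K-theory. For $d=0$ this was just shown. Otherwise, realize the first step of the resolution by $Q_0\to N$. Its fibre $N'$ satisfies the hypothesis with $d-1$, so by induction it receives such a morphism $Q'\to N'$. The cone of $Q'\to Q_0$ then maps to $N$, and the five lemma proves the claim.

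For $N=\mathbb C$, the resulting morphism is a non-equivariant KK-equivalence, because both algebras lie in the bootstrap class. As $G$ is torsion-free, it is a Dirac morphism. Thus $\mathsf P\in\mathcal T$.

Now put $\mathfrak c=\mathfrak c^{\mathrm{red}}G$, and consider the functors
$$N\mapsto K_*\big(\varprojlim_k(D_k\otimes_{\max}N)\rtimes_{\max}G\big)$$
for $D_k=C_0(E_k,\mathcal K)$, $\bar{\mathfrak c}^{\mathrm{red}}E_k$ and $\mathfrak c$. Call them $\mathcal F_1,\mathcal F_2,\mathcal F_3$. They are homotopy invariant, stable and half-exact. By the universal property of $KK^G$ [Mey00], they are homological functors on $KK^G$. Their Milnor sequences and the long exact sequence relating them are natural on $KK^G$.

Emerson and Meyer prove, with no finiteness assumption, that the non-equivariant coarse co-assembly map of a group with a dual Dirac morphism is bijective [EM07, Theorem 27 of the arXiv version]. This says that
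$$\mathcal F_2(C_0G)=K_*(\bar{\mathfrak c}^{\mathrm{red}}\underline EG)=0.$$
Hence $\mathcal F_2$ vanishes on $\mathcal T$, and the boundary map $\mathcal F_3(\mathsf P)\to\mathcal F_1(\mathsf P)$ is bijective. Also $\mathsf D_*\colon\mathcal F_1(\mathsf P)\to\mathcal F_1(\mathbb C)$ is bijective, by the Baum–Connes isomorphism for the proper coefficients $C_0(E_k,\mathcal K)$ and the Milnor sequence.

The composite of these two isomorphisms factors through the boundary map $\mathcal F_3(\mathbb C)\to\mathcal F_1(\mathbb C)$. So $K_{1-*}(\mathfrak c\rtimes_{\max}G)\to K^*_G(\underline EG)$ is split-surjective. The proof of Theorem 6.2 now applies with $\bar{\mathfrak c}^{\mathrm{red}}(-)\rtimes_{\max}G$ in place of $\bar{\mathfrak h}_G(-)$. The map (1.2) for $\rtimes_{\max}$ factors through the one for $\rtimes_\mu$, which finishes the proof. ∎

For example, Bestvina and Brady [BB97] construct subgroups of right-angled Artin groups that are of type FP and not finitely presented. They have the Haagerup property but no $G$-finite $\underline EG$.

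We turn to the counterexample. Thompson's group $F$ has a classifying space with finite skeleta and satisfies $H^*(F;\mathbb ZF)=0$ [BG84]. It has the Haagerup property [Far03].

**Proposition 7.3.** *Let $G=F\times\mathbb Z/2$, and let $X$ be a non-empty free $G$-finite $G$-CW-complex. Every class in $K_{-n}(\bar{\mathfrak c}^{\mathrm{red}}X\rtimes_\mu G)$ pairs to zero with the image of $\partial\colon K_{n+1}(C^*_{\mathrm{red}}G)\to S^G_n(X)$. For odd $n$, some class in $K_{-n}(\bar{\mathfrak h}_GX)$ pairs non-trivially with this image, and (1.2) is not surjective.*

*Proof.* Let $E_m$ be the $m$-skeleton of the universal cover of such a classifying space, with $\mathbb Z/2$ acting trivially. The $E_m$ filter a model of $\underline EG$. We have $H^i_c(E_m)=H^i(F;\mathbb ZF)=0$ for $i<m$. By the Atiyah–Hirzebruch spectral sequence, $K_*(C_0E_m)$ is concentrated in the parity of $m$. So the restrictions $K_*(C_0E_{m+1})\to K_*(C_0E_m)$ vanish.

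We use equivariant E-theory $\mathrm E^G$ [GHT00]. The groups $\mathrm E^G_*(C_0(E_i\setminus E_{i-1}),C_0E_m)$ are finite sums of shifted copies of $K_*(C_0E_m)\otimes R(\mathbb Z/2)$, so each restriction step annihilates them. Induction on $d$, using exactness in the first variable, shows that
$$\mathrm E^G_*(C_0E_d,C_0E_{m+d+1})\to\mathrm E^G_*(C_0E_d,C_0E_m)\quad\text{is zero.} \tag{7.1}$$

Let $\theta$ lie in the image of $\iota_*$. Pass to the reduced crossed product and pull back along an orbit map $G\to X$. This shows that $\bar\theta$ comes from $K_*(N\rtimes_{\mathrm{red}}G)$ for a separable invariant subalgebra $N\subset\bar{\mathfrak c}^{\mathrm{red}}G$. By [HK01], the maximal and reduced assembly maps with coefficients $N$ are bijective. Hence $\bar\theta$ comes from some $\xi\in\mathrm E^G_*(C_0E_d,N)$.

Pull back the extensions $C_0(E_m,\mathcal K)\to\bar{\mathfrak c}^{\mathrm{red}}E_m\to\mathfrak c^{\mathrm{red}}G$ to $N$. This gives classes $\epsilon_m\in\mathrm E^G_1(N,C_0E_m)$ that are compatible with restriction. The maximal crossed products of these extensions map to the extensions of Proposition 5.1. Therefore the restriction of $\mu^*\bar\theta$ to $E_m$ is, up to sign, the image of $\epsilon_m\circ\xi$ under assembly. But $\epsilon_m\circ\xi$ is the restriction of $\epsilon_{m+d+1}\circ\xi$, so it vanishes by (7.1).

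Thus $\mu^*\bar\theta$ pairs to zero with all of $K^G_*(\underline EG)$. Since $\operatorname{Ind}$ is surjective, Lemma 6.1(iii) proves the first assertion.

Let $\sigma$ be the sign character of $\mathbb Z/2$, viewed as an equivariant line bundle on $\underline EG$. In $K^0_G(X)=K^0(X/G)$ the class $1-\sigma$ is nilpotent and satisfies $(1-\sigma)^2=2(1-\sigma)$. So it is killed by some $2^k$, and $2^k(1-\sigma)=j^*\vartheta$ for some $\vartheta\in K^0_G(\underline EG,X)$. By Theorem 6.2, $\vartheta=\delta_X\theta$ for some $\theta$. Let $z\in K^G_0(\underline EG)$ be the trivial representation on a vertex orbit. Lemma 6.1 gives $\langle\partial\operatorname{Ind}z,\theta\rangle=\pm2^k$ for every such $\theta$. By the first assertion, $\vartheta$ is not in the image of (1.2). ∎

## 8 Consequences for positive scalar curvature

Let $\mathrm{Pos}^{\mathrm{spin}}_n(BG)[\mathrm{Bt}^{-1}]$ be Stolz' bordism group of spin manifolds with positive scalar curvature metrics, with the Bott manifold inverted. Let $\rho$ be the real higher rho-invariant on this group. A subscript $\mathbb C$ denotes passage from real to complex K-theory.

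We use [WZ25, Proposition 8.1], which holds for every $G$: the image of the real boundary map $\partial_{EG}$ on $KO^G_{n+1}(\underline EG,EG)$ is rationally contained in the image of $\rho$. The following result gives the conclusion of [WZ25, Corollary 8.2] without the finiteness hypothesis.

**Corollary 8.1.** *Let $G$ be a countable group with a $\gamma$-element, and let $s$ be a section of $\delta_{EG}$. Then $\mathcal R_\vartheta(z)=(-1)^n\langle\rho(z)_{\mathbb C},s\vartheta\rangle$ defines a homomorphism*
$$\mathcal R\colon K^{n+1}_G(\underline EG,EG)\to\operatorname{Hom}\big(\mathrm{Pos}^{\mathrm{spin}}_n(BG)[\mathrm{Bt}^{-1}],\mathbb Z\big).$$
*For every $x\in KO^G_{n+1}(\underline EG,EG)\otimes\mathbb Q$ there is $z\in\mathrm{Pos}^{\mathrm{spin}}_n(BG)[\mathrm{Bt}^{-1}]\otimes\mathbb Q$ with $\mathcal R_\vartheta(z)=\langle x_{\mathbb C},\vartheta\rangle$ for all $\vartheta$.*

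*Proof.* The section exists by Theorem 6.2. Choose $z$ with $\rho(z)=\partial_{EG}x$. Complexification commutes with boundary maps, so
$$\mathcal R_\vartheta(z)=(-1)^n\langle\partial_{EG}x_{\mathbb C},s\vartheta\rangle=\langle x_{\mathbb C},\vartheta\rangle.\qquad∎$$

Finally, let $M$ be a closed connected spin manifold with fundamental group $G=F\times\mathbb Z/2$. The rho-invariants in $S^G_n(\tilde M)$ of two positive scalar curvature metrics on $M$ have the same image in K-homology, so their difference lies in the image of $\partial$. By Proposition 7.3, no class from the crossed product distinguishes the two metrics. By Theorem 6.5, a class in $K_{-n}(\bar{\mathfrak h}_G\tilde M)$ distinguishes them whenever any homomorphism $S^G_n(\tilde M)\to\mathbb Z$ does.
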